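# Linear dependence on ε in the reduction from item-level to user-level differential privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghazi, Kamath, Kumar, Manurangsi, Meka and Zhang showed that any item-level private algorithm with privacy parameter about $\varepsilon^2/\sqrt m$ can be converted into an $(\varepsilon,\delta)$ user-level private algorithm, where each user holds $m$ examples. They asked whether $\varepsilon/\sqrt m$ suffices. We show that it does, up to logarithmic factors, once $m$ and the number of users exceed task-independent polynomials in $\log(1/\delta)/\varepsilon$. A second reduction achieves this rate for every $m$, with only $O(\log(1/\delta)/\varepsilon)$ additional users, when the item-level algorithm is pure or has a sufficiently small $\delta$. It also yields a generic reduction for pure differential privacy. The rate $\varepsilon/\sqrt m$ is optimal up to logarithmic factors.

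## 1. Introduction

### 1.1 Setting

Items come from a countable set $\mathcal Z$ and outputs from a finite set $\mathcal O$. Our algorithms may also output $\perp$. A dataset $x=(x_1,\dots,x_n)\in(\mathcal Z^m)^n$ has $n$ users with $m$ items each. Let $d(x,y)$ be the number of users on which $x$ and $y$ differ.

For distributions $p,q$, write $p\approx_{\varepsilon,\delta}q$ if $p(E)\le e^\varepsilon q(E)+\delta$ and $q(E)\le e^\varepsilon p(E)+\delta$ for every event $E$. An algorithm $M$ is *$(\varepsilon,\delta)$ user-level DP* if $M(x)\approx_{\varepsilon,\delta}M(x')$ whenever $d(x,x')=1$. *Item-level DP* is the case $m=1$.

We say that $M$ *$\beta$-simulates* an algorithm $A$ on $k$ items if, for every distribution $D$ on $\mathcal Z$, the laws of $M(D^{nm})$ and $A(D^k)$ are within total variation distance $\beta$. Then $M$ solves every statistical task that $A$ solves, losing at most $\beta$ in success probability.

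For a given task, $n_m(\varepsilon,\delta)$ denotes the number of users needed. Throughout, $\varepsilon\in(0,1]$, $\delta,\beta\in(0,1/2]$, and
$$r=\frac{\log(2/\delta)}{\varepsilon}.$$
The notation $\tilde O$ hides factors polylogarithmic in all parameters, including $1/\delta$.

### 1.2 Previous results

Generic reductions were first obtained for users who hold enough data to solve the task alone [2, 3]. For general $m$, the main theorem of Ghazi et al. [1] states that, with an $o(1)$ loss in success probability,
$$n_m(\varepsilon,\delta)\le\tilde O\Big(r+\frac{n_1(\varepsilon_0,\delta_0)}m\Big),\qquad \varepsilon_0=\frac{\varepsilon^2}{\log(1/\delta)\sqrt{m\log(m/\delta)}},\qquad \delta_0=\Theta\Big(\frac{\delta}{rm}\Big).\tag{1}$$
They ask whether $\varepsilon_0$ can be raised to about $\varepsilon/\sqrt{m\log(1/\delta)}$. They also note that they have no generic transformation for pure DP.

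Later work gives sharper bounds for particular tasks [4, 5, 6] and privatizes real- or vector-valued black boxes [7, 8]. To my knowledge, (1) remains the best generic reduction.

### 1.3 New results

Below, $K$ is a sufficiently large absolute constant, and $A:\mathcal Z^k\to\mathcal O$ is an arbitrary $(\varepsilon_0,\delta_0)$ item-level DP algorithm.

**Theorem 1.** *Let $N=nm$ and $L=\log(N/\delta)$. Suppose*
$$n\ge\max\Big\{\frac{4k}m,\;Kr^6L\Big\},\qquad \varepsilon_0\le\frac1{K\,(r\sqrt{mL}+r^3L)},\qquad \delta_0\le\frac{\delta}{N^4}.$$
*Then some $(\varepsilon,\delta)$ user-level DP algorithm with $n$ users $(1/N)$-simulates $A$.*

For $m\ge r^4L$ this permits
$$\varepsilon_0=\Theta\Big(\frac{\varepsilon}{\log(1/\delta)\sqrt{m\log(N/\delta)}}\Big),$$
so the $\varepsilon^2$ in (1) becomes $\varepsilon$.

**Theorem 2.** *Suppose*
$$n\ge 2\Big\lceil \frac km\Big\rceil+Kr,\qquad \varepsilon_0\le\frac{\varepsilon}{K\sqrt{m\log(n/\beta)}},\qquad \delta_0\le\frac{\beta^2e^{-Kr}}k.$$
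*Then some $(\varepsilon,\delta)$ user-level DP algorithm with $n$ users $\beta$-simulates $A$.*

Here the bound on $\varepsilon_0$ has no $\log(1/\delta)$ factor at all. This lets us take $\delta$ exponentially small and obtain pure privacy.

**Corollary 3 (pure DP).** *Suppose $\delta_0=0$ and, for a sufficiently large absolute constant $K'$,*
$$n\ge2\Big\lceil \frac km\Big\rceil+\frac{K'}\varepsilon\log\frac{|\mathcal O|}{\varepsilon\beta},\qquad \varepsilon_0\le\frac{\varepsilon}{K'\sqrt{m\log(n/\beta)}}.$$
*Then some $(\varepsilon,0)$ user-level DP algorithm with $n$ users $\beta$-simulates $A$.*

The table compares the reductions for constant $\beta$, omitting constant and logarithmic factors.

| Reduction | $\varepsilon_0$ | $\delta_0$ | Users |
|---|---|---|---|
| Group privacy | $\varepsilon/m$ | $\delta/m$ | $\lceil k/m\rceil$ |
| Ghazi et al. [1] | $\varepsilon^2/\sqrt m$ | $\varepsilon\delta/m$ | $k/m+r$ |
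| Theorem 1 | $\varepsilon/(\sqrt m+\varepsilon^{-2})$ | $\delta/(nm)^4$ | $k/m+r^6$ |
| Theorem 2 | $\varepsilon/\sqrt m$ | $\delta^{O(1/\varepsilon)}/k$ | $k/m+r$ |

Up to logarithms, (1) beats group privacy only when $m\gg\varepsilon^{-2}$. Theorem 1 improves $\varepsilon_0$ throughout that range.

**Corollary 4.** *Suppose a task satisfies $n_1(\varepsilon,\delta)\le\log^\kappa(1/\delta)\,n_{\rm priv}/\varepsilon+n_{\rm stat}$ for all $\varepsilon,\delta$, where $\kappa\ge0$ is a constant. With an arbitrarily small constant loss in success probability,*
$$n_m(\varepsilon,\delta)\le\tilde O\Big(\frac{n_{\rm priv}}{\varepsilon\sqrt m}+\frac{n_{\rm stat}}m+\frac1{\varepsilon^6}\Big)\quad\text{for } m\ge\varepsilon^{-4},\tag{2}$$
$$n_m(\varepsilon,\delta)\le\tilde O\Big(\frac{n_{\rm priv}}{\varepsilon^{1+\kappa}\sqrt m}+\frac{n_{\rm stat}}m+\frac1\varepsilon\Big)\quad\text{for all } m.\tag{3}$$

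*Proof.* Apply Theorem 1 or Theorem 2 with the largest permitted $\varepsilon_0$ and $\delta_0$. In the bound on $\delta_0$ in Theorem 2, use $nm$ in place of $k$. The resulting sample size $k$ depends only polylogarithmically on $n$. Hence the stated values of $n$, with large enough polylogarithmic factors, satisfy the hypotheses. ∎

The corresponding bound in [1] has first term $n_{\rm priv}/(\varepsilon^2\sqrt m)$. One can also apply (1) at a larger parameter $\varepsilon_1\in[\varepsilon,1]$ and then subsample users. This gives
$$\tilde O\Big(\frac{n_{\rm priv}}{\varepsilon\varepsilon_1\sqrt m}+\frac{\varepsilon_1n_{\rm stat}}{\varepsilon m}+\frac1\varepsilon\Big),$$
which only moves the extra factor $1/\varepsilon$ between the two terms. When the first two terms of (2) are equal and dominant, (2) beats the best choice of $\varepsilon_1$ by a factor $\varepsilon^{-1/2}$, up to logarithms.

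**Optimality.** Consider learning a distribution on $s$ symbols to small constant total variation error. For $\varepsilon_0\le1$, this takes $O(s/\varepsilon_0)$ items under pure item-level DP. For large $s$ and $\delta\le\varepsilon\le 1/2$, it needs $\tilde\Omega(s/(\varepsilon\sqrt m))$ users [9]. Let $s\to\infty$. Then no reduction using $\tilde O(k/m)$ users plus a task-independent number can allow $\varepsilon_0$ larger than $\tilde O(\varepsilon/\sqrt m)$. In Corollary 3, a term of order $\log|\mathcal O|/\varepsilon$ is necessary, by the packing bound for identifying a point mass.

**Limitations.** As in [1], the algorithms are not computationally efficient. Theorem 1 needs a polynomially smaller $\delta_0$ and a larger additive term than (1), and it keeps the factor $\log(1/\delta)$. I do not settle whether the rate $\varepsilon/\sqrt m$ holds with polynomially small $\delta_0$ when $m\ll r^4$ or $n\ll r^6$.

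### 1.4 Ideas and credit

Like [1], we use propose-test-release [10] to reduce to inputs within distance $O(r)$ of a well-behaved dataset. The reduction in [1] then runs $A$ on a nearby well-behaved dataset. Changing one input user can change that choice in about $r$ users, which costs a factor $r$.

For Theorem 1 we cancel the effect of this choice. After the items are randomly thinned, the log-likelihood of each output is almost *additive* in the users that are deleted. We can therefore subtract the contributions of users absent from the input and add those of the missing input users. The thinning lemma is in the spirit of the pinning lemmas of [11, 12]. The soft user weights resemble those of [13, 14].

Theorem 2 uses a distance-penalized likelihood envelope, following [15]; see also [16]. Applying McDiarmid's inequality to log-likelihoods follows [17, 1]. Our repair lemma strengthens the robust McDiarmid argument of [1]. It uses coordinate-by-coordinate repair, as in Lipschitz testing [18], and the contraction argument of [19].

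## 2. Preliminaries

Fix a large absolute constant $K_1\ge20$, and then choose $K$ large in terms of $K_1$. Put
$$\rho=\lceil K_1r\rceil,\qquad R=5\rho.$$
The letter $C$ denotes absolute constants independent of $K_1$ and $K$. In each theorem we may assume that $\varepsilon_0$ equals its stated upper bound.

We use Hoeffding's inequality, including for sampling without replacement, and the Azuma–Hoeffding inequality. We also use McDiarmid's inequality in the following form. If $X$ is a function of $j$ independent variables, each of which changes it by at most $a$, then $\mathbb Ee^{t(X-\mathbb EX)}\le e^{t^2ja^2/8}$.

**Lemma 5 (propose-test-release).** *Let $\mathcal G$ be a nonempty set of datasets. Suppose distributions $q_x$ are defined whenever $d(x,\mathcal G)\le\rho$, and $q_x\approx_{\varepsilon/2,\delta/2}q_{x'}$ for neighbors in this region. Then some $(\varepsilon,\delta)$ user-level DP algorithm has output law $q_x$ for every $x\in\mathcal G$.*

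*Proof.* Let $t_0=\lceil2r\rceil$. Draw $Y\in\{0,\dots,2t_0\}$ with $\Pr[Y=y]\propto e^{-\varepsilon|y-t_0|/2}$. If $d(x,\mathcal G)\le Y$, output a sample from $q_x$. Otherwise output $\perp$.

Each endpoint has probability at most $\delta/2$, so the test is $(\varepsilon/2,\delta/2)$-DP. If neither of two neighbors can pass, both give $\perp$. Otherwise both lie within distance $2t_0+1\le\rho$ of $\mathcal G$, and basic composition applies. ∎

## 3. Proof of Theorem 1

Put $\alpha=2\varepsilon_0$. For any small absolute constant $c_0$, taking $K$ large ensures
$$\alpha^2mR^2L\le c_0,\qquad \alpha R^3L\le c_0,\qquad R^6L\le c_0n.\tag{4}$$
The hypotheses also give $1/\varepsilon_0\le2N$.

### 3.1 Pools

A *pool* is a finite multiset $z$ of items. Sums over a pool count multiplicity. If $|z|\ge k$, let $f_z$ be the output law of $A$ on a uniformly random ordered sample of $k$ items drawn from $z$ without replacement. If $|z|<k$, put $f_z=0$. For a dataset $x$, the law $f_x$ refers to the pool of all $N$ items.

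Deleting a random item before sampling does not change the law of the sample. So
$$\sum_{a\in z}(f_{z-a}-f_z)\le0,\quad\text{with equality if }|z|>k.\tag{5}$$
If $|z|>k$, privacy of $A$ gives $f_{z-a}\approx_{\varepsilon_0,\delta_0}f_{z-a'}$ for all $a,a'\in z$. Averaging over $a'$ gives
$$f_{z-a}\approx_{\varepsilon_0,\delta_0}f_z.\tag{6}$$

Call $z$ *regular at $o$* if $|z|\ge N/3$, $f_z(o)>0$, and $f_{z-a}(o)/f_z(o)\in[e^{-\alpha},e^\alpha]$ for all $a\in z$. In that case define
$$\ell_z(a)=\log\frac{f_{z-a}(o)}{f_z(o)},\qquad \phi_z(a)=e^{\ell_z(a)}-1.$$
Otherwise set $\ell_z=\phi_z=0$. We suppress the dependence on $o$. Since $N/3>k$, in both cases
$$\sum_{a\in z}\phi_z(a)=0,\qquad|\ell_z|\le\alpha,\qquad|\phi_z|\le2\alpha,\qquad|\phi_z-\ell_z|\le\alpha^2.\tag{7}$$

**Lemma 6.** *If $N/3\le|z|\le N$, the set of outputs at which $z$ is irregular has mass at most $C\delta/N^2$ under $f_z$ and under every $f_{z-a}$.*

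*Proof.* Suppose $p\approx_{\varepsilon_0,\delta_0}q$, and let $E=\{o:p(o)>e^{2\varepsilon_0}q(o)\}$. Then $p(E)\le e^{-\varepsilon_0}p(E)+\delta_0$, so $q(E)\le p(E)\le2\delta_0/\varepsilon_0$.

Apply this to (6) in both directions, for every $a\in z$. The irregular set has $f_z$-mass at most $4N\delta_0/\varepsilon_0\le8\delta/N^2$. One more use of (6) gives the bound under $f_{z-a}$. ∎

### 3.2 Random thinning

Let $T\subseteq[n]\times[m]$ be a random set of positions, chosen as follows. Draw $t$ uniformly from $[1/2,1]$, then include each position independently with probability $t$. Let $x_T$ be the pool of items at these positions. Then
$$\Pr[|T|<0.4N]\le e^{-N/50},\qquad \mathbb E_Tf_{x_T}=\pi f_x,\quad\text{where }\pi=\Pr[|T|\ge k]\ge\tfrac12.\tag{8}$$

The next lemma says that two thinned pools of comparable likelihood assign almost the same influences to their items. The sum in it has about $N$ terms, yet the bound does not grow with $N$.

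**Lemma 7.** *Fix a dataset $x$, an output $o$, and a set $P$ of positions. Put $z=x_T$ and $z'=x_{T\setminus P}$. Let $E$ be the event that both pools are regular at $o$ and $f_{z'}(o)/f_z(o)\in[1/e,e]$. Then*
$$\mathbb E_T\Big[\mathbf 1_E\,f_z(o)\sum_{a\in z'}\big(\phi_z(a)-\phi_{z'}(a)\big)^2\Big]\le128\,f_x(o).$$

*Proof.* Let $H(p,q)=pq/(p+q)$, with the convention $0/0=0$. For $p,q\ge0$ and real $s$,
$$s^2p+(1-s)^2q=H(p,q)+\frac{(sp-(1-s)q)^2}{p+q}.\tag{9}$$
Put $p=f_{x_T}(o)$, $q=f_{x_{T\setminus P}}(o)$ and $h(T)=H(p,q)$. For a position $v\in T$, let $p_v,q_v$ be the same quantities for $T-v$. By (5),
$$\sum_{v\in T}(p_v-p)\le0,\qquad\sum_{v\in T}(q_v-q)\le0.$$
Take $s=q/(p+q)$, so that $s^2p+(1-s)^2q=h(T)$. Apply (9) to each pair $(p_v,q_v)$ and sum. This gives
$$\sum_{v\in T}\big(h(T)-h(T-v)\big)\ge\sum_{v\in T}\frac{(sp_v-(1-s)q_v)^2}{p_v+q_v}\ge0.\tag{10}$$

On $E$, if position $v\in T\setminus P$ holds item $a$, then
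$$sp_v-(1-s)q_v=H(p,q)\,\big(\phi_z(a)-\phi_{z'}(a)\big).$$
Also $H(p,q)\ge p/4$ and $p_v+q_v\le4p$. So the left side of (10) is at least $1/64$ times the quantity whose expectation we want to bound.

Write $\mathbb E_t$ for expectation at a fixed rate $t$. Differentiating the product measure gives
$$t\,\frac{d}{dt}\mathbb E_th(T)=\mathbb E_t\sum_{v\in T}\big(h(T)-h(T-v)\big).$$
The derivative is nonnegative by (10). So the average of the right side over $t\in[1/2,1]$ is at most $2\,\mathbb E_1h(T)\le2f_x(o)$. ∎

### 3.3 Typical datasets are additive

For a set $S$ of users, let $T\setminus S$ denote $T$ with those users' positions removed. Define the following functions of $(T,o)$:
$$F_{x,S}=f_{x_{T\setminus S}}(o),\qquad F_x=F_{x,\emptyset},\qquad \psi_{x,i}=\operatorname{clip}_{[-1/R,\,1/R]}\sum_{j:\,(i,j)\in T}\ell_{x_T}(x_{ij}).$$
Write $\psi_x(S)=\sum_{i\in S}\psi_{x,i}$. Note that $|\psi_x(S)|\le1$ when $|S|\le R$.

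For a function $U(T,o)$, let $\|U\|_x$ be the least $s\ge0$ for which there is a function $\xi\ge0$ with
$$\mathbb E_T|U(T,o)|\le\frac{s}{R^2}f_x(o)+\xi(o)\quad\text{for all }o,\qquad\sum_o\xi(o)\le\frac{s\delta}{R^2}.$$
This is a seminorm, and $|U|\le|U'|$ implies $\|U\|_x\le\|U'\|_x$. Define
$$\mathcal G=\Big\{x:\ \big\|F_{x,S}-F_xe^{\psi_x(S)}\big\|_x\le1\ \text{ for all }|S|\le R\Big\}.$$
This set does not depend on the data distribution.

**Lemma 8.** *For every $D$, a dataset $x\sim D^N$ lies in $\mathcal G$ with probability at least $1-1/N$.*

*Proof.* Put $\tau=11RL$ and $\theta=C_1\tau R^2$, where $C_1\geq1$ is an absolute constant chosen in Step 4. By (4) we may assume $2\alpha\theta\le1$.

Fix $o$, a set $S$ with $|S|\le R$, and a set $T$ with $|T|\ge0.4N$. List the items of users in $S$ whose positions lie in $T$ as $a_1,\dots,a_J$, in lexicographic order of position. Thus $J\le Rm$. Put
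$$z_0=x_T,\qquad z_j=z_{j-1}-a_j,\qquad F_j=f_{z_j}(o),\qquad\ell_j=\ell_{z_j},\qquad\phi_j=\phi_{z_j}.$$
Every $z_j$ has at least $N/3$ items. Let $\mathcal F_j$ be generated by the multiset $z_0$ and by $a_1,\dots,a_j$. By exchangeability, given $\mathcal F_{j-1}$, the item $a_j$ is uniform in $z_{j-1}$.

**Step 1: three unlikely events.**

Let $\mathcal B_0$ be the event that, for some user in $[n]$, the sum of $\phi_0$ over some initial segment of that user's items in $T$ exceeds $1/(2R)$ in absolute value. This event does not depend on $S$. By (7), Hoeffding's inequality and (4),
$$\Pr[\mathcal B_0\mid z_0]\le2N\exp\Big(-\frac1{32\alpha^2mR^2}\Big)\le e^{-10L}.$$
Since $m\alpha^2\le1/(2R)$, no clipping occurs outside $\mathcal B_0$. So outside $\mathcal B_0$,
$$\psi_x(S)=\sum_{j=1}^J\ell_0(a_j),\qquad\Big|\sum_{i\le j}\phi_0(a_i)\Big|\le1\quad\text{for all }j.\tag{11}$$

For $0\le i<j\le J$, let $\mathcal B_{ij}$ be the event $\big|\sum_{l=i+1}^j\ell_{l-1}(a_l)\big|>1$. Let $\mathcal B_1$ be the union of these events. Each summand has conditional mean at most $\alpha^2$ in absolute value, and $J\alpha^2\le1/2$. By Azuma–Hoeffding and (4),
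$$\Pr[\mathcal B_{ij}\mid\mathcal F_i]\le2\exp\Big(-\frac1{8Rm\alpha^2}\Big)\le e^{-2\tau}.\tag{12}$$

Finally, define
$$\Delta_j=\ell_{j-1}(a_j)-\ell_0(a_j),\qquad\mu_j=\mathbb E[\Delta_j\mid\mathcal F_{j-1}],$$
$$v_j=\frac1{|z_j|}\sum_{a\in z_j}\big(\phi_j(a)-\phi_0(a)\big)^2,\qquad V=\sum_{j=0}^{J-1}v_j.$$
We have $|\theta\Delta_j|\le1$ and $\mathbb E[\Delta_j^2\mid\mathcal F_{j-1}]\le2v_{j-1}$. Since $e^y\le1+y+y^2$ for $|y|\le1$,
$$\mathbb E\big[e^{\pm\theta(\Delta_j-\mu_j)}\mid\mathcal F_{j-1}\big]\le e^{2\theta^2v_{j-1}}.$$
Apply Markov's inequality to the two resulting supermartingales. The event
$$\mathcal B_2=\Big\{\Big|\sum_j(\Delta_j-\mu_j)\Big|>2\theta V+\frac{2\tau}\theta\Big\}$$
has probability at most $2e^{-2\tau}$ given $z_0$.

**Step 2: the error on the good event.**

Let $\mathcal E$ be the event that none of $\mathcal B_0,\mathcal B_1,\mathcal B_2$ occurs and every $z_j$ is regular at $o$. By (7),
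$$\sum_{a\in z_{j-1}}\big(\phi_{j-1}(a)-\phi_0(a)\big)=\sum_{i<j}\phi_0(a_i).$$
The function $\phi\mapsto\phi-\log(1+\phi)$ is $2\alpha$-Lipschitz on $[e^{-\alpha}-1,e^\alpha-1]$. So on $\mathcal E$, (11) and Cauchy–Schwarz give
$$|\mu_j|\le\frac3N+2\alpha\sqrt{v_{j-1}}\le\frac3N+\theta v_{j-1}+\frac{\alpha^2}\theta.$$
Hence $\big|\sum_j\Delta_j\big|\le3(R/n+\tau/\theta+\theta V)$ on $\mathcal E$.

On $\mathcal E$ we also have $\log(F_J/F_0)-\psi_x(S)=\sum_j\Delta_j$, and both terms on the left lie in $[-1,1]$. Therefore
$$\mathbf 1_{\mathcal E}\,\big|F_J-F_0e^{\psi_x(S)}\big|\le X:=3e\,\mathbf 1_{\mathcal E}F_0\Big(\frac Rn+\frac\tau\theta+\theta V\Big).$$

**Step 3: the error off the good event.**

We always have $|F_J-F_0e^{\psi_x(S)}|\le eF_0+(F_J-eF_0)_+$. Let $I_j$ be the indicator that $z_j$ is irregular at $o$.

If $\mathcal B_1$ does not occur and $j$ is the first irregular index, then $F_0\le eF_j$. Thus
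$$F_0\mathbf 1_{\mathcal E^c}\le F_0\mathbf 1_{\mathcal B_0}+F_0\mathbf 1_{\mathcal B_1\cup\mathcal B_2}+e\sum_{j=0}^JF_jI_j.$$

Next put $\Pi_i=\prod_{l=i+1}^J(1+\phi_{l-1}(a_l))$. Take the least $i\le J$ for which $z_i,\dots,z_{J-1}$ are all regular. Then $F_J=F_i\Pi_i$. Moreover $\Pi_i\le e$ unless $\mathcal B_{iJ}$ occurs, and $I_{i-1}=1$ unless $i=0$. Thus
$$(F_J-eF_0)_+\le e\sum_{i=1}^JF_iI_{i-1}+\sum_{i<J}F_i\Pi_i\mathbf 1_{\mathcal B_{iJ}}.$$

Combining these bounds with Step 2,
$$\big|F_{x,S}-F_xe^{\psi_x(S)}\big|\le X+Y+W+W_S,\tag{13}$$
where
$$Y=e^2\sum_{j=0}^JF_jI_j+e\sum_{j=1}^JF_jI_{j-1},\qquad W=eF_0\mathbf 1_{\mathcal B_0},$$
$$W_S=eF_0\mathbf 1_{\mathcal B_1\cup\mathcal B_2}+\sum_{i<J}F_i\Pi_i\mathbf 1_{\mathcal B_{iJ}}.$$

**Step 4: averaging.**

Set all four terms to zero when $|T|<0.4N$. We bound $X$ and $Y$ for *every* dataset $x$. In particular, the error caused by $\delta_0$ never enters a union bound over $S$.

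Each $z_j$ with $j<J$ equals $x_{T\setminus P}$, where $P$ is the set of positions of users in $S$ that precede the position of $a_{j+1}$. Distinct $j$ give distinct sets $P$, all from a fixed list of at most $Rm$ sets. On $\mathcal E$, the event in Lemma 7 holds for each of the sets that arise. So $\mathbb E_T[\mathbf 1_{\mathcal E}F_0V]\le(3/N)\cdot Rm\cdot128f_x(o)$, and
$$\mathbb E_TX\le C\Big(\frac\tau\theta+\frac{\theta R}n\Big)f_x(o)\le\frac{f_x(o)}{R^2}.$$
For the last step, take $C_1\ge 2C$ and use $R^6L\le c_0n$.

By Lemma 6, $\sum_oY\le C\delta/N$ for every $x$ and $T$.

The other two terms are small on average over $x$. Since $\sum_oF_0=1$, we have $\mathbb E_x\sum_oW\le e^{1-10L}$. By (7),
$$\mathbb E[\Pi_i^2\mid\mathcal F_i]\le(1+4\alpha^2)^J\le4.$$
Cauchy–Schwarz and (12) then give $\mathbb E[\Pi_i\mathbf 1_{\mathcal B_{iJ}}\mid\mathcal F_i]\le2e^{-\tau}$. As $F_i$ is $\mathcal F_i$-measurable and $\sum_oF_i=1$, we obtain $\mathbb E_x\sum_oW_S\le CN^2e^{-\tau}$.

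There are at most $(n+1)^R\le e^{RL}$ sets $S$. Hence
$$\mathbb E_x\,\mathbb E_T\sum_o\Big(W+\sum_SW_S\Big)\le CN^2e^{-10L}\le\frac\delta{N^2}.$$
With probability at least $1-1/N$ over $x$, the inner expectation is at most $\delta/N$.

Finally, by (8), the sets with $|T|<0.4N$ contribute total mass at most $(1+e)e^{-N/50}\le\delta/N$ to the expectation of the left side of (13).

So for such $x$ and every $S$,
$$\mathbb E_T\big|F_{x,S}-F_xe^{\psi_x(S)}\big|\le\frac{f_x(o)}{R^2}+\xi(o),\qquad\sum_o\xi(o)\le \frac{C\delta}N\le\frac\delta{R^2}.$$
That is, $x\in\mathcal G$. ∎

### 3.4 Nearby good datasets agree

**Lemma 9.** *Let $b,b',c\in\mathcal G$ be at pairwise distances less than $R$.*

1. *$\|U\|_c\le C\|U\|_b$ for every $U$.*
2. *If $|S|\le R$ and $b,c$ agree outside $S$, then $\|F_be^{\psi_b(S)}-F_ce^{\psi_c(S)}\|_c\le C$.*
3. *If $b_i=b'_i$, then $\|F_c\,(\psi_{b,i}-\psi_{b',i})\|_c\le C$.*

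*Proof.* For $S$ as in part 2, we have $F_{b,S}=F_{c,S}$. By the definition of $\mathcal G$,
$$\mathbb E_T\big|F_be^{\psi_b(S)}-F_ce^{\psi_c(S)}\big|\le\frac{f_b+f_c}{R^2}+\xi,\qquad\|\xi\|_1\le\frac{2\delta}{R^2}.$$
By (8), this implies $f_b/(2e)\le ef_c+(f_b+f_c)/R^2+\xi$. Since $R\ge100$, we get $f_b\le C(f_c+\xi)$. Parts 1 and 2 follow.

For part 3, let $S$ be the set of users on which $b$ and $b'$ differ. Put $G=F_be^{\psi_b(S)}$ and $G'=F_{b'}e^{\psi_{b'}(S)}$. Then
$$G\,(e^{\psi_{b,i}}-e^{\psi_{b',i}})=(Ge^{\psi_{b,i}}-G'e^{\psi_{b',i}})-(G-G')\,e^{\psi_{b',i}}.$$
Apply part 2 to the pair $b,b'$ with $S\cup\{i\}$ and with $S$, and then apply part 1. Both terms on the right have $\|\cdot\|_c\le C$.

The left side is at least $e^{-2}F_b|\psi_{b,i}-\psi_{b',i}|$ in absolute value. So $\|F_b(\psi_{b,i}-\psi_{b',i})\|_c\le C$. By part 2, $F_c\le e^2F_b+U$ for some $U\ge0$ with $\|U\|_c\le C$. Since $|\psi_{b,i}-\psi_{b',i}|\le1$, part 3 follows. ∎

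### 3.5 The mechanism

Suppose $d(x,\mathcal G)\le\rho$. Let $c\in\mathcal G$ be nearest to $x$, with all ties broken by a fixed rule. For each user $i$, put
$$d_i(x)=\min\{d(x,b):b\in\mathcal G,\ b_i=x_i\},\qquad w_i=\operatorname{clip}_{[0,1]}\Big(2-\frac{d_i(x)}\rho\Big),$$
where $\min\emptyset=\infty$.

If $w_i>0$, let $c^i$ attain this minimum, taking $c^i=c$ when $c_i=x_i$. Put $\sigma_i=w_i\psi_{c^i,i}$, and put $\sigma_i=0$ if $w_i=0$. Thus each user's contribution is measured in a nearby good dataset that contains that user. Define
$$G_x=F_c\exp\Big(\sum_{i=1}^n(\psi_{c,i}-\sigma_i)\Big),\qquad g_x=\mathbb E_TG_x,\qquad q_x=\frac{g_x}{\|g_x\|_1}.$$

If $c_i=x_i$, then $w_i=1$ and the $i$th term vanishes. So the exponent is at most $2\rho/R<1$ in absolute value, and (8) gives
$$g_x\ge\frac{f_c}{2e}.\tag{14}$$
If $x\in\mathcal G$, all terms vanish and $q_x=f_x$.

**Lemma 10.** *For neighbors $x,x'$ within distance $\rho$ of $\mathcal G$, we have $q_x\approx_{\varepsilon/2,\delta/2}q_{x'}$.*

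*Proof.* Let $x$ and $x'$ differ at user $i_0$, and use primes for the objects built from $x'$. All of $c,c',c^i,(c')^i$ lie within distance $2\rho$ of $x$. Their pairwise distances are therefore less than $R$, and Lemma 9 applies to them.

Let
$$S=\{i_0\}\cup\{i:c_i\ne x_i\}\cup\{i:c'_i\ne x'_i\}.$$
Then $|S|\le3\rho$, and $c,c'$ agree outside $S$. Moreover,
$$G_x=F_ce^{\psi_c(S)}e^{-\sum_{i\in S}\sigma_i},\qquad G_{x'}=F_{c'}e^{\psi_{c'}(S)}e^{-\sum_{i\in S}\sigma'_i}.$$
Each of the four exponents lies in $[-1,1]$. Hence
$$|G_x-G_{x'}|\le e\,\big|F_ce^{\psi_c(S)}-F_{c'}e^{\psi_{c'}(S)}\big|+e^2F_c\sum_{i\in S}|\sigma_i-\sigma'_i|.\tag{15}$$

We have $|\sigma_{i_0}-\sigma'_{i_0}|\le2/R$. For $i\ne i_0$, the minima defining $d_i(x)$ and $d_i(x')$ range over the same set. So $|w_i-w'_i|\le1/\rho$, and
$$|\sigma_i-\sigma'_i|\le\frac1{\rho R}+\mathbf 1[w_iw'_i>0]\;\big|\psi_{c^i,i}-\psi_{(c')^i,i}\big|.$$
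When $w_iw'_i>0$, the datasets $c^i$ and $(c')^i$ have the same $i$th user. Parts 2 and 3 of Lemma 9 therefore turn (15) into
$$|G_x-G_{x'}|\le\frac{5e^2}RF_c+U,\qquad\|U\|_c\le CR.$$

Average over $T$ and use (14). This gives
$$|g_x-g_{x'}|\le\frac CR\,g_x+\xi,\qquad\|\xi\|_1\le\frac{C\delta}R.$$
Both normalizers are at least $1/(2e)$. So they agree to within a factor $1+C/R$, and for every event $E$,
$$q_{x'}(E)\le\Big(1+\frac CR\Big)q_x(E)+\frac{C\delta}R.$$
The same holds with $x$ and $x'$ exchanged. Since $R\ge5K_1/\varepsilon$, a large enough $K_1$ proves the lemma. ∎

Lemmas 5 and 10 give an $(\varepsilon,\delta)$ user-level DP algorithm with output law $f_x$ for every $x\in\mathcal G$. The average of $f_x$ over $x\sim D^N$ is the law of $A(D^k)$. Lemma 8 now completes the proof of Theorem 1. ∎

## 4. Proofs of Theorem 2 and Corollary 3

### 4.1 Repairing approximate privacy under a product distribution

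The following lemma is used only in the analysis, so the repaired functions may depend on $D$.

**Lemma 11.** *Fix $D$, and let $h_o(v)=\Pr[A(v)=o]$. There are nonnegative functions $\tilde h_o$ on $(\operatorname{supp}D)^k$ with the following properties, where expectations are under $D^k$:*

- *$\tilde h_o(v)\le e^{2\varepsilon_0}\tilde h_o(v')$ whenever $v$ and $v'$ differ in one item;*
- *$\mathbb E\tilde h_o=\mathbb Eh_o$;*
- *$\sum_o\mathbb E|h_o-\tilde h_o|\le2k\delta_0$.*

*Proof.* First consider a bounded function $h\ge0$ of one item. Put $\Lambda=e^{2\varepsilon_0}$ and, for $a\ge0$,
$$\Phi_h(a)=\mathbb E(a-h)_+-\mathbb E(h-\Lambda a)_+.$$
This is continuous and nondecreasing in $a$. It is nonpositive at $0$ and tends to infinity. Let $a(h)$ be its least zero, and define
$$Qh=\operatorname{clip}_{[a(h),\,\Lambda a(h)]}h.$$

Then $\mathbb EQh=\mathbb Eh$, and $Q(sh)=sQh$ for $s>0$. Increasing $h$ decreases $\Phi_h$ and so cannot decrease $a(h)$. Thus $Q$ is order preserving. It follows that
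$$\mathbb E(Qh-sQh')_+\le\mathbb E\big[Q(\max\{h,sh'\})-Q(sh')\big]=\mathbb E(h-sh')_+.\tag{16}$$

With $a=a(h)$, we have
$$\mathbb E|Qh-h|=2\,\mathbb E(a-h)_+=2\,\mathbb E(h-\Lambda a)_+.$$
Use the first expression if $a\le e^{-\varepsilon_0}\mathbb Eh$, and the second otherwise. In both cases Jensen's inequality gives, for independent $Z,Z'\sim D$,
$$\mathbb E|Qh-h|\le2\,\mathbb E\big(h(Z)-e^{\varepsilon_0}h(Z')\big)_+.\tag{17}$$

Now obtain $\tilde h_o$ from $h_o$ by applying $Q$ in coordinates $1,\dots,k$ in turn. Step $i$ enforces the ratio bound $\Lambda$ in coordinate $i$. Later steps preserve it, because $Q$ is homogeneous and order preserving.

Let $v^{(i)}$ be $v$ with coordinate $i$ resampled, and put
$$\operatorname{viol}_i(h)=\mathbb E\big(h(v)-e^{\varepsilon_0}h(v^{(i)})\big)_+.$$
By (16), steps in other coordinates do not increase $\operatorname{viol}_i$. So by (17), step $i$ changes the function by at most $2\operatorname{viol}_i(h_o)$ in $L_1$. Privacy of $A$ gives $\sum_o\operatorname{viol}_i(h_o)\le\delta_0$ for each $i$. ∎

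### 4.2 Envelopes

Put $n_0=\lceil k/m\rceil$ and $\lambda=\varepsilon/16$. For $K$ large we have $n\ge2n_0+R$.

For $|S|\le R$, choose a uniformly random ordered tuple of $n_0$ distinct users outside $S$. Concatenate their items and run $A$ on the first $k$. Let $p_{x,S}$ be the output law, and let $p_x=p_{x,\emptyset}$. Define, pointwise in $o$,
$$l_x=\min_{|S|\le R}e^{\lambda|S|}p_{x,S},\qquad u_x=\max_{|S|\le R}e^{-\lambda|S|}p_{x,S}.$$
Clearly $l_x\le p_x\le u_x$. Deleting the users on which two datasets differ shows that
$$l_b\le e^{2\lambda d(b,c)}u_c\qquad\text{whenever }d(b,c)\le R.\tag{18}$$

**Lemma 12.** *For every $D$, we have $\mathbb E_{x\sim D^{nm}}\|u_x-l_x\|_1\le\beta^2/4$.*

*Proof.* Define $\tilde p,\tilde l,\tilde u$ in the same way, with $\tilde h_o$ in place of $h_o$. Each $\tilde h_o$ is either identically zero or everywhere positive. Fix an $o$ of the second kind.

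Let $|S|=|S'|=s\ge1$, and condition on the users outside $S\cup S'$. Then $X=\log\tilde p_{x,S}(o)$ and $X'=\log\tilde p_{x,S'}(o)$ are independent and identically distributed. Each depends on at most $sm$ random items, and each item changes it by at most $2\varepsilon_0$. For $t\ge1$, McDiarmid's and Jensen's inequalities give
$$\mathbb E\big(e^X-e^{\lambda s+X'}\big)_+\le\mathbb Ee^{X+t(X-X'-\lambda s)}\le\mathbb E[e^X]\,\exp\Big(\tfrac52t^2sm\varepsilon_0^2-t\lambda s\Big).$$
Take $t=\lambda/(5m\varepsilon_0^2)\ge1$. For $K$ large, the last factor is
$$\exp\Big(-\frac{s\lambda^2}{10m\varepsilon_0^2}\Big)\le(\beta/n)^{8s}.$$

The function $\tilde p_x$ is the average of $\tilde p_{x,S'}$ over all $S'$ of size $s$. Remove the conditioning and use convexity. Both
$$\mathbb E\big(\tilde p_{x,S}(o)-e^{\lambda s}\tilde p_x(o)\big)_+\quad\text{and}\quad\mathbb E\big(\tilde p_x(o)-e^{\lambda s}\tilde p_{x,S}(o)\big)_+$$
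are at most $(\beta/n)^{8s}\,\mathbb Eh_o$. Summing over $o$ and over nonempty $S$,
$$\mathbb E\|\tilde u_x-\tilde l_x\|_1\le2\sum_{s\ge1}n^s(\beta/n)^{8s}\le\frac{\beta^2}{16}.$$

It remains to undo the repair. Let $\Gamma_x(o)$ be the average of $|h_o-\tilde h_o|$ over all ordered $n_0$-tuples of distinct users. A random tuple avoids $S$ with probability
$$\prod_{j=0}^{|S|-1}\Big(1-\frac{n_0}{n-j}\Big)\ge2^{-|S|}.$$
Therefore $|p_{x,S}-\tilde p_{x,S}|\le2^{|S|}\Gamma_x$, simultaneously for all $|S|\le R$. So $|u_x-\tilde u_x|$ and $|l_x-\tilde l_x|$ are both at most $e^R\Gamma_x$.

By Lemma 11, $\mathbb E\|\Gamma_x\|_1\le2k\delta_0$. Thus, for $K$ large,
$$\mathbb E\|u_x-l_x\|_1\le\frac{\beta^2}{16}+4e^Rk\delta_0\le\frac{\beta^2}4.\qquad∎$$

### 4.3 Proof of Theorem 2

Now let $\mathcal G=\{c:\|u_c-l_c\|_1\le\beta/2\}$. By Lemma 12 and Markov's inequality, $\mathcal G$ has probability at least $1-\beta/2$ under every $D^{nm}$. Every $c\in\mathcal G$ has $\|l_c\|_1\ge1/2$ and $\|u_c\|_1\le2$.

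For $d(x,\mathcal G)\le\rho$, define
$$g_x=\sup_{b\in\mathcal G:\ d(x,b)\le4\rho}e^{-4\lambda d(x,b)}\,l_b,\qquad Z_x=\|g_x\|_1,\qquad q_x=\frac{g_x}{Z_x}.$$

**Privacy.** Let $x,x'$ be neighbors in this region, and let $c\in\mathcal G$ be nearest to $x$. Taking $b=c$ shows $Z_x\ge e^{-4\lambda\rho}/2$.

Every $b\in\mathcal G$ with $d(x,b)<4\rho$ also appears in the supremum for $x'$. If instead $d(x,b)=4\rho$, then $d(b,c)\le5\rho=R$. By (18), its term is at most $e^{-16\lambda\rho}e^{10\lambda\rho}u_c$. Hence
$$g_x\le e^{4\lambda}g_{x'}+e^{-6\lambda\rho}u_c.$$
The last term has mass at most $\nu Z_x$, where $\nu=4e^{-2\lambda\rho}$. Since $\rho\ge20r$, we have $\nu\le\delta/4$.

Exchanging $x$ and $x'$ and summing over outputs gives $(1-\nu)Z_{x'}\le e^{4\lambda}Z_x$. So for every event $E$,
$$q_x(E)\le\frac{e^{8\lambda}}{1-\nu}\,q_{x'}(E)+\nu.$$
Multiplying by $1-\nu$ and using $q_x(E)\le1$ gives $q_x(E)\le e^{\varepsilon/2}q_{x'}(E)+\delta/2$. Lemma 5 now gives an $(\varepsilon,\delta)$ user-level DP algorithm.

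**Accuracy.** For $x\in\mathcal G$, (18) gives $l_x\le g_x\le u_x$. So $\|g_x-p_x\|_1\le\beta/2$, and $q_x$ is within total variation distance $\beta/2$ of $p_x$. The average of $p_x$ is the law of $A(D^k)$, and $\Pr[x\notin\mathcal G]\le\beta/2$. The algorithm therefore $\beta$-simulates $A$. ∎

### 4.4 Proof of Corollary 3

We use the standard step of mixing with a uniform output; see, for example, [20]. Apply Theorem 2 with privacy parameters $\varepsilon/2$ and $\delta=\varepsilon\beta/(4|\mathcal O|)$, and with simulation error $\beta/2$. Replace $\perp$ by a fixed element of $\mathcal O$. Then, with probability $\beta/2$, replace the output by a uniform element of $\mathcal O$.

Every output now has probability at least $\beta/(2|\mathcal O|)=2\delta/\varepsilon$. So on neighboring inputs the probabilities of each output differ by a factor of at most $e^{\varepsilon/2}+\varepsilon/2\le e^\varepsilon$. The total simulation error is at most $\beta$. ∎

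## References

1. B. Ghazi, P. Kamath, R. Kumar, P. Manurangsi, R. Meka, C. Zhang. User-level differential privacy with few examples per user. NeurIPS 2023. arXiv:2309.12500.
2. B. Ghazi, R. Kumar, P. Manurangsi. User-level differentially private learning via correlated sampling. NeurIPS 2021.
3. M. Bun, M. Gaboardi, M. Hopkins, R. Impagliazzo, R. Lei, T. Pitassi, S. Sivakumar, J. Sorrell. Stability is stable: connections between replicability, privacy, and adaptive generalization. STOC 2023.
4. H. Asi, D. Liu. User-level differentially private stochastic convex optimization: efficient algorithms with optimal rates. AISTATS 2024.
5. A. Lowy. Optimal user-level private stochastic convex optimization and mean estimation with heavy tails. arXiv:2611.28460, 2026.
6. B. Li, W. Wang, P. Ye. Improved bounds for pure private agnostic learning: item-level and user-level privacy. ICML 2024.
7. E. Linder, S. Raskhodnikova, A. Smith, T. Steinke. Privately evaluating untrusted black-box functions. arXiv:2503.19268, 2025.
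8. M. Afzali, H. Ashtiani, A. Smith. Private evaluation of high-dimensional functions. arXiv:2610.24477, 2026.
9. Y. Liu, A. T. Suresh, F. Yu, S. Kumar, M. Riley. Learning discrete distributions: user vs item-level privacy. NeurIPS 2020.
10. C. Dwork, J. Lei. Differential privacy and robust statistics. STOC 2009.
11. A. Montanari. Estimating random variables from random sparse observations. European Transactions on Telecommunications, 2008.
12. P. Raghavendra, N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. SODA 2012.
13. E. Tsfadia, E. Cohen, H. Kaplan, Y. Mansour, U. Stemmer. FriendlyCore: practical differentially private aggregation. ICML 2022.
14. G. Brown, S. Hopkins, A. Smith. Fast, sample-efficient, affine-invariant private mean and covariance estimation for subgaussian distributions. COLT 2023.
15. C. Borgs, J. Chayes, A. Smith, I. Zadik. Private algorithms can always be extended. arXiv:1810.12518, 2018.
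16. J. Fitzsimons. Pure-DP statistical query release at the conjectured square-root rate. arXiv:2607.20418, 2026.
17. R. Cummings, K. Ligett, K. Nissim, A. Roth, Z. S. Wu. Adaptive learning with robust generalization guarantees. COLT 2016.
18. M. Jha, S. Raskhodnikova. Testing and reconstruction of Lipschitz functions with applications to data privacy. SIAM Journal on Computing, 2013.
19. M. Crandall, L. Tartar. Some relations between nonexpansive and order preserving mappings. Proceedings of the AMS, 1980.
20. Y. Lin, E. Wang, Y.-A. Ma, Y.-X. Wang. Purifying approximate differential privacy with randomized post-processing. 2025.
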